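\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{stmaryrd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm{a}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hM}{\widehat{\mathcal{M}}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\pow}[1]{\llbracket #1\rrbracket}
\newcommand{\lau}[1]{\llparenthesis #1\rrparenthesis}
\DeclareMathOperator{\Spec}{Spec}
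\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[A short proof of motivic mass formulas]{A short proof of the motivic Krasner, Serre and Bhargava formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yasuda's motivic mass formulas for extensions of $k\lau{t}$, by expanding $t$ in a uniformizer of the extension and dividing by coordinate changes. The proof needs no arc spaces and gives the formulas in a finer Grothendieck ring.
\end{abstract}

\maketitle

\section{Introduction}

This article gives a short proof of the motivic mass formulas in Yasuda's paper \cite{Yas}. We begin with their classical models. Let $F$ be a local field with residue field $\FF_q$. Give each \'etale $F$-algebra $L$ the weight $q^{-\bd_L}/|\Aut(L)|$, where $\bd_L$ is its discriminant exponent. By Serre \cite{Ser78}, the isomorphism classes of totally ramified separable extensions of degree $n$ have total weight $q^{1-n}$. By Bhargava \cite{Bha}, those of all \'etale algebras of degree $n$ have total weight $\sum_{j=0}^{n-1}P(n,n-j)q^{-j}$, where $P(n,l)$ counts the partitions of $n$ with $l$ parts. Krasner \cite{Kra66} had earlier treated one discriminant at a time. If $F$ has characteristic $p$ dividing $n$, and $c=m-n+1$ is positive and prime to $p$, his result reads
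\begin{equation}\label{eq:classical}
\sum_L\frac{1}{|\Aut(L)|}=(q-1)q^{\lfloor c/p\rfloor},
\end{equation}
the sum being over the classes of totally ramified $L$ of degree $n$ with $\bd_L=m$.

Now let $k$ be any field, of characteristic $p\ge0$. Tonini and Yasuda \cite{TY} constructed a P-moduli space $\Delta_n$ of \'etale algebras of degree $n$ over $k\lau{t}$. Write $\Delta_n^\circ\subset\Delta_n$ for the locus of fields and $\Delta_n^{(m)}\subset\Delta_n^\circ$ for the locus where $\bd=m$. The weighted counts are replaced with
\[
\int_{\Delta_n^\circ}\LL^{-\bd}:=\sum_{m\ge0}[\Delta_n^{(m)}]\LL^{-m},\qquad
\int_{\Delta_n}\LL^{-\bd}:=\sum_{m\ge0}[\Delta_n\cap\bd^{-1}(m)]\LL^{-m}.
\]
We evaluate them in the completed Grothendieck ring $\hM'_k$ of varieties modulo geometrically bijective morphisms (Definition \ref{def:ring}).

\begin{thm}[Corollary \ref{cor:Serre} and Theorem \ref{thm:Bhargava}]\label{thm:intro1}
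For every field $k$ and every $n\ge1$, the two series converge in $\hM'_k$, and
\[
\int_{\Delta_n^\circ}\LL^{-\bd}=\LL^{1-n},\qquad
\int_{\Delta_n}\LL^{-\bd}=\sum_{j=0}^{n-1}P(n,n-j)\LL^{-j}.
\]
\end{thm}

\begin{thm}[Theorem \ref{thm:Krasner}, which also covers all other $n$ and $m$]\label{thm:intro2}
If $p\mid n$, and $c=m-n+1$ is positive and prime to $p$, then in $\hM'_k$,
\[
[\Delta_n^{(m)}]=(\LL-1)\LL^{\lfloor c/p\rfloor}.
\]
\end{thm}

These equalities are stated in \cite[Theorems 1.1 and 1.2]{Yas} in a ring $\hM_k^\heartsuit$ defined by more relations. They follow from ours through the natural map $\hM'_k\to\hM_k^\heartsuit$.

The proof in \cite{Yas} is modeled on Serre's and uses the arc space of Eisenstein polynomials. It shows that the fibers over $\Delta_n^{(m)}$ are closed by means of moduli stacks of torsors. It then identifies them by means of ramification groups and the change of variables theory of motivic integration. A version of the motivic Bhargava formula had been derived before in \cite[Corollary 1.5]{YasDM}, from the wild McKay correspondence and Hilbert schemes of points.

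Here is the outline of our proof, which uses none of these tools. We present an extension as $k\lau{x}$ with $t=f(x)$. Its degree $n$ and discriminant exponent $m$ are the orders of $f$ and $f'$. By Taylor's formula, changing $x$ in degrees above $m$ has the same effect as changing $f$ in degrees above $2m$. Thus $\Delta_n^{(m)}$ is the set of orbits of the group $H_m$ of $m$-jets of coordinate changes on a variety $V$ of $2m$-jets of series, and the stabilizers are finite. In the situation of Theorem \ref{thm:intro2}, listing coefficients gives
\[
H_m\cong\Gm\times\bA^{m-1},\qquad V\cong\Gm^2\times\bA^{m-1+\lfloor c/p\rfloor}
\]
as varieties. An elementary slice argument shows $[V]=[H_m][\Delta_n^{(m)}]$, which is Theorem \ref{thm:intro2}. Serre's formula is then a geometric series, and Bhargava's is a telescoping product.

The ingredients have the following origins. Fried and M\'ezard \cite{FM} used equations $t=f(x)$ to parametrize wildly ramified covers. In singularity theory, the passage to jets is known as finite determinacy for right equivalence. Nguyen \cite{Ngu} found the exact determinacy, normal forms and the number of moduli of series in one variable, and our Section \ref{sec:series} is close to that work. The slice argument is a case of Rosenlicht's structure theorem for actions of split solvable groups \cite[Theorem 5]{Ros}, in the form given by Popov \cite[Theorem 3]{Pop} and Brion \cite[Theorem 2]{Bri}. Krasner \cite{Kra79} deduced Serre's formula from his own count. Our product formula is a motivic counterpart of Kedlaya's derivation of Bhargava's formula \cite{Ked}, and uses a lemma of Totaro \cite[Lemma 4.4]{Got}. We prove everything that we need from these sources, and use no result of \cite{Yas}.

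In what follows, \emph{varieties} are separated $k$-schemes of finite type, and $K$ stands for an arbitrary algebraically closed field containing $k$. A map is \emph{geometrically injective} or \emph{bijective} if it is so on $K$-points for all $K$. When $p=0$, the condition $p\nmid n$ holds for all $n\ge1$. For a $k$-algebra $R$, a series in $R\pow{x}$ has \emph{order} $n$ if it is $x^n$ times a unit, and $R\lau{x}:=R\pow{x}[x^{-1}]$.

\section{Discriminants}\label{sec:disc}

Let $R$ be a Noetherian $k$-algebra and let $f\in R\pow{x}$ have order $n\ge1$. We make $R\pow{x}$ an $R\pow{t}$-algebra by $t\mapsto f$, and denote the resulting $R\lau{t}$-algebra $R\lau{x}$ by $A_f$. Since $x^if^j$ has order $i+nj$, the elements $1,x,\dots,x^{n-1}$ are a basis of $R\pow{x}$ over $R\pow{t}$. Hence $A_f$ is free of rank $n$, and its formation commutes with change of $R$.

The module $\Omega_{R\pow{x}/R\pow{t}}$ is finitely generated, hence $x$-adically separated. So $dg=g'\,dx$ for every series $g$, and
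\begin{equation}\label{eq:Omega}
\Omega_{R\pow{x}/R\pow{t}}\cong R\pow{x}/(f').
\end{equation}
In particular, if $f'$ has order $m$ for some $m\ge0$, then $A_f$ is \'etale over $R\lau{t}$.

\begin{lem}\label{lem:dictionary}
Every field extension of $K\lau{t}$ of degree $n$ is isomorphic to $A_f$ for some $f\in K\pow{x}$ of order $n$. For such series $f$ and $g$, the following hold.
\begin{enumerate}
\item The $K\lau{t}$-isomorphisms $A_f\to A_g$ are the substitutions $x\mapsto\phi$ with $\phi$ of order $1$ and $f\circ\phi=g$.
\item The extension $A_f$ is separable if and only if $f'\ne0$. Its discriminant exponent is then the order of $f'$.
\end{enumerate}
\end{lem}

\begin{proof}
A finite extension is a complete discretely valued field with residue field $K$. So it is totally ramified, and equals $K\lau{x}$ for any uniformizer $x$; let $f$ be the expansion of $t$. A $K\lau{t}$-isomorphism fixes $K$ and preserves valuations, which gives (1). The separability criterion follows from (\ref{eq:Omega}). The different is the annihilator $(f')$ of that module \cite[III, \S7, Proposition 14]{SerLF}. The discriminant is its norm and the residue degree is $1$, which gives (2).
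\end{proof}

\section{P-moduli spaces and Grothendieck rings}\label{sec:moduli}

A \emph{P-morphism} $\psi\colon Y\to X$ of $k$-schemes is a family of maps $Y(K)\to X(K)$, natural in $K$, whose composite with some surjective morphism $W\to Y$ locally of finite type is induced by a morphism $W\to X$. The space $\Delta_n$ is the strong P-moduli space of $S_n$-torsors given by \cite[Theorem 8.9]{TY}. It is a countable disjoint union of affine varieties. We use only the following two properties, which come from the definition of a strong P-moduli space.
\begin{itemize}
\item The set $\Delta_n(K)$ is the set of isomorphism classes of \'etale $K\lau{t}$-algebras of degree $n$.
\item A finite \'etale $R\lau{t}$-algebra of degree $n$ defines, by base change, a P-morphism $\Spec R\to\Delta_n$.
\end{itemize}

\begin{defn}\label{def:ring}
Let $K_0'(\Var/k)$ be the Grothendieck ring of varieties modulo the relations $[Y]=[X]$ for geometrically bijective morphisms $Y\to X$. Put $\LL:=[\bA^1]$ and $\cM'_k:=K_0'(\Var/k)[\LL^{-1}]$. Let $\hM'_k$ be the completion of $\cM'_k$ along the subgroups $F_s$ spanned by the $[X]\LL^i$ with $\dim X+i\le-s$.
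\end{defn}

For $r\ge1$, the element $\LL^r-1$ is a unit of $\hM'_k$, with inverse $\sum_{i\ge1}\LL^{-ri}$. The rings $\cM_k^\heartsuit$ and $\hM_k^\heartsuit$ of \cite[Definition 7.1]{Yas} are built in the same way from relations $[Y]=[X]\LL^r$. These are imposed, among others, for all $Y\to X$ whose geometric fibers are universally homeomorphic to $\bA^r$. The case $r=0$ contains our relations. So there is a homomorphism $\cM'_k\to\cM_k^\heartsuit$, which extends continuously to the completions.

\begin{lem}\label{lem:class}
Let $Z$ be a variety and $\psi\colon Z\to\Delta_n$ a geometrically injective P-morphism. Then its image $C$ is constructible and P-isomorphic to $Z$, and $[C]=[Z]$ in $K'_0(\Var/k)$.
\end{lem}

\begin{proof}
Take $W\to Z$ as in the definition of a P-morphism. By Chevalley's theorem and Noetherian induction, finitely many affine open subsets of $W$ already map onto $Z$, so we may take $W$ to be a variety. The image $\Gamma$ of $W$ in $Z\times\Delta_n$ is constructible, and its $K$-points are the pairs $(z,\psi(z))$. Its projection $C$ is constructible too. Partition $C$ into locally closed subvarieties $C_i$, and each $\Gamma\cap(Z\times C_i)$ into locally closed subvarieties $\Gamma_{ij}$. Both projections $Z\leftarrow\coprod\Gamma_{ij}\to\coprod C_i$ are geometrically bijective.
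\end{proof}

\section{The space of truncated power series}\label{sec:series}

We call a pair $(n,m)$ \emph{wild} if $p\mid n$ and the integer $c:=m-n+1$ is positive and prime to $p$. In this section we fix a wild pair and put $a:=\lfloor c/p\rfloor$.

\begin{defn}
For a $k$-algebra $R$, let $V(R)$ be the set of series $f\in R\pow{x}$ of order $n$ with $f'$ of order $m$, taken modulo $x^{2m+1}$. For $r\ge1$, let $H_r(R)$ be the group, under composition, of series of order $1$ taken modulo $x^{r+1}$.
\end{defn}

Thus $H_r$ is an algebraic group with underlying variety $\Gm\times\bA^{r-1}$. We represent points of $V$ by polynomials $f=\sum_{i=n}^{2m}f_ix^i$. The conditions say that $f_n$ and $f_{m+1}$ are units, and that $f_i=0$ when $i\le m$ and $p\nmid i$. The free coefficients are indexed by the $a$ multiples of $p$ in $(n,m]$ and the $m-1$ integers in $[m+2,2m]$. Hence
\begin{equation}\label{eq:V}
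V\cong(\Gm\times\bA^{m-1})\times(\Gm\times\bA^{a}).
\end{equation}

The next lemma is a form of Hensel's lemma.

\begin{lem}\label{lem:Hensel}
Let $f,\phi\in R\pow{x}$, with $f'$ of order $m$ and $\phi$ of order $1$. Substitution into $f$ gives a bijection
\[
\phi+x^{m+1}R\pow{x}\longrightarrow f(\phi)+x^{2m+1}R\pow{x}.
\]
\end{lem}

\begin{proof}
Write $f(X+Y)=f(X)+f'(X)Y+Y^2E(X,Y)$ with $E\in R\pow{X,Y}$, and $f'(\phi)=x^m\epsilon$ with $\epsilon$ a unit. For $w\in R\pow{x}$,
\[
f(\phi+x^{m+1}w)=f(\phi)+x^{2m+1}\bigl(\epsilon w+xw^2E(\phi,x^{m+1}w)\bigr).
\]
We must show that for each $g\in R\pow{x}$, the equation
\[
w=\epsilon^{-1}\bigl(g-xw^2E(\phi,x^{m+1}w)\bigr)
\]
has exactly one solution. This holds because the right side modulo $x^{i+1}$ depends only on $w$ modulo $x^i$.
\end{proof}

\begin{prop}\label{prop:orbits}
Composition $(f,\phi)\mapsto f\circ\phi$ defines a right action of $H_m$ on $V$. The map $f\mapsto A_f$ induces a bijection
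\[
V(K)/H_m(K)\longrightarrow\Delta_n^{(m)}(K).
\]
The stabilizer of $f$ in $H_m(K)$ is finite, of order $|\Aut(A_f)|$.
\end{prop}

\begin{proof}
Composition with $\phi$ preserves the orders of $f$ and $f'$. By Lemma \ref{lem:Hensel}, the class of $f\circ\phi$ modulo $x^{2m+1}$ depends only on the classes of $f$ in $V(R)$ and of $\phi$ in $H_m(R)$. So the action is well defined.

Let $f,g\in K\pow{x}$ represent points of $V(K)$. By the same lemma, an element of $H_m(K)$ sends the first point to the second if and only if it has a lift $\phi\in K\pow{x}$ with $f\circ\phi=g$ exactly, and this lift is unique. By Lemma \ref{lem:dictionary}, such elements correspond bijectively to the isomorphisms $A_f\to A_g$, and the extensions $A_f$ obtained are precisely those in $\Delta_n^{(m)}(K)$.
\end{proof}

\begin{rem}
The same proof applies to totally ramified extensions of $\FF_q\lau{t}$. It identifies the left side of (\ref{eq:classical}) with $|V(\FF_q)|/|H_m(\FF_q)|$, and so proves Krasner's formula. The next section supplies the motivic substitute for this division.
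\end{rem}

\section{Slices for groups of coordinate changes}\label{sec:slices}

\begin{prop}\label{prop:slice}
Let $H_r$ act on an affine variety $Y$ so that every point of $Y(K)$ has finite stabilizer in $H_r(K)$. Then there are an affine variety $Z$ and a geometrically bijective morphism
\[
\theta\colon\Gm\times\bA^{r-1}\times Z\longrightarrow Y
\]
which maps $K^\times\times K^{r-1}\times\{z\}$ onto an $H_r(K)$-orbit for every $z\in Z(K)$.
\end{prop}

We do not claim that $\theta$ is equivariant. The proof removes one coordinate at a time, by the classical local slice construction (compare \cite[Proposition 14.2.2]{Spr}).

\begin{proof}
\textbf{Reductions.} We use induction on $r$. Since $H_r$ is geometrically integral, it acts on $Y_{\mathrm{red}}$ and preserves its irreducible components. So we may assume that $Y=\Spec B$ is reduced and nonempty. By Noetherian induction and taking disjoint unions, it suffices to construct $\theta$ for one nonempty stable affine open subset of $Y$.

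The group $H_r$ is an extension of $\Gm$ by a unipotent group. Hence every nonzero subrepresentation of $B$ contains a \emph{semi-invariant}, that is, an element $h\neq0$ spanning a stable line. We are free to replace $B$ with $B[h^{-1}]$ for such an $h$. Taking $h$ in the ideal of the union of all irreducible components but one, we may assume that $B$ is a domain.

\textbf{The case $r=1$.} The action of $H_1=\Gm$ is a $\ZZ$-grading of $B$, nontrivial because stabilizers are finite. The degrees that occur form a monoid, which generates a group $e\ZZ$ with $e>0$. Choose nonzero homogeneous $h_1,h_2$ with $\deg h_1-\deg h_2=e$, invert them, and put $s=h_1/h_2$. Then $B=B_0[s,s^{-1}]$, so $Y=\Gm\times\Spec B_0$. An element $\lambda\in K^\times$ multiplies the first coordinate by $\lambda^e$. Thus $Z=\Spec B_0$ works.

\textbf{Choosing a coordinate for $r\ge2$.} The kernel of the surjection $H_r\to H_{r-1}$ is $N=\{x+ux^r\}\cong\Ga$, and conjugation by $H_r$ rescales $u$. The $N$-action is given by a ring homomorphism $\tau_u\colon B\to B[u]$ with $\tau_0=\mathrm{id}$ and $\tau_v\tau_u=\tau_{u+v}$, where $\tau_v$ is applied to coefficients. Let $\deg b$ be the degree in $u$ of $\tau_ub$. The ring of invariants $C=B^N$ consists of the elements of degree $\le0$. It is not all of $B$, because stabilizers are finite. Let $e$ be the least positive degree.

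The coefficients of $u^e$ in the $\tau_ub$ with $\deg b\le e$ form a nonzero subspace of $B$. It is a subrepresentation, since conjugation only rescales $u$. So there is an $s\in B$ of degree $e$ such that the leading coefficient $h$ of $\tau_us$ is a semi-invariant. As $N$ has no nontrivial character, $h\in C$, and inverting $h$ does not change $e$. We may therefore assume that $h$ is a unit.

\textbf{Proof that $B$ is the polynomial ring $C[s]$.} For $b\in B$, divide with remainder:
\[
\tau_ub=q(u)\,\tau_us+\rho(u),\qquad\deg_u\rho<e.
\]
Applying $\tau_v$ to this equation, or substituting $u+v$ for $u$, gives two divisions of $\tau_{u+v}b$ by $\tau_{u+v}s$ as polynomials in $u$ over $B[v]$. They coincide by uniqueness. Putting $u=0$ in the quotients and remainders, we get
\[
\tau_v(q(0))=q(v),\qquad\tau_v(\rho(0))=\rho(v).
\]
Hence $\deg\rho(0)<e$, which forces $\rho(0)\in C$, and $\deg q(0)\le\deg b-e$. Since $b=q(0)s+\rho(0)$, induction on $\deg b$ shows $b\in C[s]$. A polynomial in $s$ over $C$ of degree $i\ge0$ has degree $ie$ as an element of $B$, so it is nonzero.

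\textbf{The induction step.} We now have $Y=\bA^1\times Y'$, where $Y'=\Spec C\cong\Spec B/(s)$ is an affine variety. At each point of $Y(K)$, the polynomial $\tau_us$ has degree $e>0$, so it takes every value in $K$. Hence the $N(K)$-orbits are exactly the fibers of $Y(K)\to Y'(K)$. The group $H_{r-1}=H_r/N$ acts on $Y'$. Its stabilizers are images of stabilizers in $H_r(K)$, so they are finite, and the preimages of its orbits are the $H_r(K)$-orbits. The induction hypothesis gives a morphism $\theta'$ for $Y'$, and we take $\theta=\mathrm{id}_{\bA^1}\times\theta'$.
\end{proof}

\begin{cor}\label{cor:family}
For all $n\ge1$ and $m\ge0$, there are an affine variety $Z_{n,m}=\Spec R$ and a finite \'etale $R\lau{t}$-algebra inducing bijections $Z_{n,m}(K)\to\Delta_n^{(m)}(K)$, with the following properties.
\begin{enumerate}
\item If $p\nmid n$ and $m=n-1$, then $Z_{n,m}=\Spec k$.
\item If $(n,m)$ is wild and $a=\lfloor c/p\rfloor$, then there is a geometrically bijective morphism
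\begin{equation}\label{eq:key}
(\Gm\times\bA^{m-1})\times Z_{n,m}\longrightarrow(\Gm\times\bA^{m-1})\times(\Gm\times\bA^{a}).
\end{equation}
\item In all other cases, $Z_{n,m}$ is empty.
\end{enumerate}
\end{cor}

\begin{proof}
We use Lemma \ref{lem:dictionary}. If $p\nmid n$, every $f\in K\pow{x}$ of order $n$ is the $n$-th power of a series of order $1$. So $A_{x^n}$ is the only extension of degree $n$, and it has $m=n-1$. If $p\mid n$ and $f'$ has order $m$, then $m+1$ is the least exponent prime to $p$ occurring in $f$, so $(n,m)$ is wild. This settles (1) and (3).

For a wild pair, apply Proposition \ref{prop:slice} to the action in Proposition \ref{prop:orbits}, and put $Z_{n,m}=Z$. By (\ref{eq:V}), $\theta$ is a morphism (\ref{eq:key}). The morphism $z\mapsto\theta(1,0,z)$ picks exactly one point in each orbit. It is a polynomial $f\in V(R)$, and $A_f$ is the required \'etale algebra.
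\end{proof}

\section{Motivic mass formulas}\label{sec:mass}

\begin{thm}\label{thm:Krasner}
The set $\Delta_n^{(m)}$ is constructible. If $(n,m)$ is wild, then
\[
[\Delta_n^{(m)}]=(\LL-1)\LL^{\lfloor(m-n+1)/p\rfloor}
\]
in $\cM'_k[(\LL-1)^{-1}]$, and hence in $\hM'_k$. If $p\nmid n$ and $m=n-1$, then $\Delta_n^{(m)}$ is P-isomorphic to $\Spec k$. In all other cases it is empty.
\end{thm}

\begin{proof}
Apply Lemma \ref{lem:class} to $Z_{n,m}\to\Delta_n$. In the wild case, take classes in (\ref{eq:key}) and cancel $(\LL-1)\LL^{m-1}$.
\end{proof}

In particular, only the trivial field extension has $\bd=0$. So the locus $\bd=0$ in $\Delta_n$ is the single point given by $k\lau{t}^n$.

\begin{cor}\label{cor:Serre}
In $\hM'_k$, we have $\int_{\Delta_n^\circ}\LL^{-\bd}=\LL^{1-n}$.
\end{cor}

\begin{proof}
This is immediate if $p\nmid n$, so let $p\mid n$. For a wild pair $(n,m)$, put $a=\lfloor c/p\rfloor$ and $j=c-a$. Then $c$ is the $j$-th positive integer prime to $p$. So $j$ runs once through the positive integers as $m$ varies, and
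\begin{equation}\label{eq:j}
a-m=1-n-j.
\end{equation}
The integral is therefore $\sum_{j\ge1}(\LL-1)\LL^{1-n-j}=\LL^{1-n}$.
\end{proof}

An \'etale algebra is an unordered product of fields, so Bhargava's formula involves symmetric powers. For an affine variety $X$, the $K$-points of $\Sym^rX=X^r/S_r$ are the unordered $r$-tuples in $X(K)$. Kapranov's zeta function \cite{Kap} is
\[
\zeta_X(T):=\sum_{r\ge0}[\Sym^rX]\,T^r\in K'_0(\Var/k)\pow{T}.
\]

\begin{lem}\label{lem:zeta}
Let $X$ and $Y$ be affine varieties.
\begin{enumerate}
\item We have $\zeta_{X\sqcup Y}=\zeta_X\zeta_Y$. If there is a geometrically bijective morphism $Y\to X$, then $\zeta_Y=\zeta_X$.
\item \textup{(Totaro)} We have $\zeta_{\bA^1\times X}(T)=\zeta_X(\LL T)$.
\item We have $\zeta_{\Gm\times X}(T)=\zeta_X(\LL T)/\zeta_X(T)$.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (1) follows from the description of $K$-points. Assertion (3) follows from (1) and (2), using $\Gm\sqcup\{0\}\to\bA^1$.

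For (2), let $\mu=(\mu_1,\dots,\mu_l)$ be a partition of $r$. Its stabilizer $S_\mu\subset S_l$ acts freely on the open set $X_\mu\subset X^l$ of tuples of distinct points. It also acts linearly on $\prod_i\Sym^{\mu_i}\bA^1=\prod_i\bA^{\mu_i}=\bA^r$, by permuting the factors. By \'etale descent, $E_\mu=(\bA^r\times X_\mu)/S_\mu$ is a vector bundle of rank $r$ over $X_\mu/S_\mu$. Sorting tuples by the multiplicities of their entries in $X$ gives geometrically bijective morphisms
\[
\coprod_\mu X_\mu/S_\mu\to\Sym^rX,\qquad\coprod_\mu E_\mu\to\Sym^r(\bA^1\times X).
\]
Hence $[\Sym^r(\bA^1\times X)]=\LL^r[\Sym^rX]$.
\end{proof}

\begin{lem}\label{lem:zetaZ}
If $(n,m)$ is wild and $a=\lfloor c/p\rfloor$, then in $\hM'_k\pow{T}$,
\[
\zeta_{Z_{n,m}}(T)=\frac{1-\LL^aT}{1-\LL^{a+1}T}.
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:zeta}, the right side is $\zeta_{\Gm\times\bA^a}(T)$. Let $Q(T)$ be the ratio of the two sides. The same lemma applied to (\ref{eq:key}) gives $Q(\LL^mT)=Q(\LL^{m-1}T)$. So for $r\ge1$, the coefficient of $T^r$ in $Q$ is killed by the unit $\LL^{(m-1)r}(\LL^r-1)$. Thus $Q=1$.
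\end{proof}

\begin{thm}\label{thm:Bhargava}
In $\hM'_k$, we have $\int_{\Delta_n}\LL^{-\bd}=\sum_{j=0}^{n-1}P(n,n-j)\LL^{-j}$.
\end{thm}

\begin{proof}
Fix $n$ and $M$. Taking the product of a tuple of fields defines a map on $K$-points
\[
\coprod_{(r_{e,m})}\ \prod_{e\ge1,\,m\ge0}\Sym^{r_{e,m}}Z_{e,m}\longrightarrow\Delta_n,
\]
where the union is over the finitely many families of integers $r_{e,m}\ge0$ with $\sum e\,r_{e,m}=n$ and $\sum m\,r_{e,m}=M$. This is a P-morphism, because on the finite surjective covers $\prod Z_{e,m}^{r_{e,m}}$ it is induced by products of the \'etale algebras of Corollary \ref{cor:family}. An \'etale algebra determines its field factors up to order, and $\bd$ is additive over them. So the map is geometrically injective, with image $\Delta_n\cap\bd^{-1}(M)$. By Lemma \ref{lem:class},
\begin{equation}\label{eq:Euler}
1+\sum_{n\ge1,\,M\ge0}[\Delta_n\cap\bd^{-1}(M)]\,U^MT^n=\prod_{e\ge1}\prod_{m\ge0}\zeta_{Z_{e,m}}(U^mT^e).
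\end{equation}

We now put $U=\LL^{-1}$. If $p\nmid e$, the inner product has the single nontrivial factor $(1-\LL^{1-e}T^e)^{-1}$. If $p\mid e$, then by Lemma \ref{lem:zetaZ} and (\ref{eq:j}), it telescopes to the same value:
\[
\prod_{j\ge1}\frac{1-\LL^{1-e-j}T^e}{1-\LL^{2-e-j}T^e}=\frac{1}{1-\LL^{1-e}T^e}.
\]
Here $e\ge2$, so the nonconstant coefficients of the $j$-th factor lie in $F_j$. Moreover, only $e\le n$ contribute to the coefficient of $T^n$. Hence, for each $n$, the terms of the expanded product (\ref{eq:Euler}) tend to zero and may be summed in any order. The integrals therefore converge, and
\[
1+\sum_{n\ge1}T^n\int_{\Delta_n}\LL^{-\bd}=\prod_{e\ge1}\frac1{1-\LL^{1-e}T^e}.
\]
On the right, each partition of $n$ with $l$ parts contributes $\LL^{l-n}$ to the coefficient of $T^n$. Putting $j=n-l$ gives the theorem.
\end{proof}

\begin{rem}
The proof of \cite[Corollary 7.5]{Yas}, in the arXiv version of August 2024, treats the maps from the ordered products $\prod_i\Delta_{n_i}^\circ$ to $\Delta_n$ as geometrically injective. This fails when a part $n_i$ divisible by $p$ is repeated. For $p=2$ and non-isomorphic separable quadratic extensions $A$ and $A'$, the pairs $(A,A')$ and $(A',A)$ have the same image in $\Delta_4$. The argument with symmetric powers above shows that the formula stated there is nevertheless correct.
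\end{rem}

\end{document}
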